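\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,21cm},top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator*{\osc}{osc}
\begin{document}
\title{Lelong's Problems for Separately Plurisubharmonic Functions and in Calibrated Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we show that the theorems of Josefson and of Bedford and Taylor on polar sets do not extend to the general potential theories of Harvey and Lawson. For separately plurisubharmonic functions on $\C^2\times\C$, we construct a compact set which is locally polar but not globally polar, and a compact negligible set which is not a countable union of locally polar sets. The same happens for an explicit constant calibration of degree three on $\R^8$. On the other hand, both theorems hold in special Lagrangian, associative, coassociative and Cayley geometry.
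\end{abstract}

\textbf{MSC-classification}: 31C10, 32U20, 53C38, 35J70

\section{Introduction}

Cartan \cite{C} proved that the upper envelope of a family of subharmonic functions, locally bounded from above, differs from its upper semicontinuous regularization only on a polar set. Exceptional sets of this kind are called negligible. It is also classical that polarity is a local notion. Lelong \cite{L57,L66} asked whether plurisubharmonic functions have the same two properties:
\begin{description}
\item[(L1)] every locally polar set is globally polar;
\item[(L2)] every negligible set is locally polar.
\end{description}
Josefson \cite{J} proved (L1). Bedford and Taylor \cite{BT} proved (L2), and gave another proof of (L1), by means of the complex Monge--Amp\`ere operator.

Their method has since been carried over to other classes of functions. Trudinger and Wang \cite{TW} and Labutin \cite{La} developed the potential theory of real Hessian operators. Sadullaev and Abdullaev \cite{SA} treated $m$-subharmonic functions, and Wan and Kang \cite{WK} treated quaternionic plurisubharmonic functions. Each of these theories has an operator in divergence form, so that integration by parts is available. Less is known without this structure. For the separately subharmonic functions studied by Avanissian \cite{A}, Singman \cite{Si} described the exceptional sets through their sections.

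Harvey and Lawson \cite{HL09,HL13} attached a potential theory to every calibration and, more generally, to every convex cone subequation. The elementary properties of plurisubharmonic functions remain valid in their framework, and (L1) and (L2) make sense without change. To our knowledge, neither problem has been decided in the literature for general convex cones, or for calibrations.

In this paper, we answer both problems in the negative. The counterexamples occur for two simple classes:
\begin{description}
\item[(a)] the functions $u(\zeta,z,w)$ on $\C^2\times\C$ which are plurisubharmonic in $(\zeta,z)$ and subharmonic in $w$;
\item[(b)] the plurisubharmonic functions of the calibration $\omega\wedge dt+dy_1\wedge dy_2\wedge dy_3$ on $\C^2\times\R\times\R^3$, where $\omega$ is the K\"ahler form.
\end{description}
Note that (a) is the product of two theories in which (L1) and (L2) hold. In both cases we obtain a compact negligible set which cannot even be covered by countably many locally polar sets.

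The examples consist of holomorphic curves $z=g(\zeta,w)$ indexed by the points $w$ of a nonpolar Cantor set. For most values of $\zeta$, the map $w\mapsto g(\zeta,w)$ is injective. Over these values we show that the union of the curves is polar, by an explicit barrier built on the tree of the Cantor set. For $\zeta$ in certain small annuli, the same map has many nonpolar fibres. The value $-\infty$ travels along the curves into the annuli, and from there it spreads to a set of positive volume. We use three known devices in this construction. Rapidly convergent series of simple poles, combined with harmonic measure, appear in the work of Edigarian and Wiegerinck \cite{EW} on pluripolar hulls. The large fibres come from Marstrand's slicing argument \cite{M}, applied with random translations as in Falconer \cite{F}.

We then prove that (L1) and (L2) do hold for the special Lagrangian, associative, coassociative and Cayley calibrations of \cite{HL82}. Here a Harnack inequality takes the place of integration by parts. We derive it by the doubling method of Ishii and Lions \cite{IL}, the analytic counterpart of the coupling of Lindvall and Rogers \cite{LR}.

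We proceed as follows. Section 2 contains the definitions and the results that we quote. In Section 3, we construct the curves and estimate the fibres. Section 4 is devoted to the barriers and to the propagation of the value $-\infty$. The main results are stated and proved in Section 5. The four classical calibrations are treated in Section 6, and the linear algebra needed there is given in the Appendix.

\section{Preliminaries}

We refer to \cite{AG} for classical potential theory. The letters $c,C$ denote positive constants which may change from one occurrence to the next, and $|\cdot|$ is the Hilbert--Schmidt norm on matrices.

\subsection{Convex cone subequations}

Let $\Sigma$ be a compact set of real $N\times p$ matrices. We assume throughout that some convex combination $a_0$ of the matrices $\sigma\sigma^T$, $\sigma\in\Sigma$, is positive definite. The associated convex cone subequation is
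\[
F=\{A \text{ symmetric}:\ \tr(\sigma^TA\sigma)\ge0\text{ for all }\sigma\in\Sigma\}.
\]

\begin{definition}
Let $X\subset\R^N$ be open. An upper semicontinuous function $u:X\to[-\infty,\infty)$, not identically $-\infty$ on any component, is $F$-subharmonic if $D^2\psi(x)\in F$ whenever $\psi\in C^2$ and $u-\psi$ has a finite local maximum at $x$. We then write $u\in F(X)$ and call $-u$ $F$-superharmonic.
\end{definition}

\begin{theorem}[\cite{HL13}]\label{equiv}
We have $u\in F(X)$ if and only if $u$ is subharmonic for the operator $\tr(a_0D^2)$ and $\tr(\sigma^TD^2u\,\sigma)\ge0$ in the sense of distributions for all $\sigma\in\Sigma$.
\end{theorem}

In particular, $F$-subharmonic functions are locally integrable, and locally they are decreasing limits of smooth ones. They are stable under sums, maxima and decreasing limits which are not identically $-\infty$. If a family in $F(X)$ is locally bounded from above and has supremum $u$, then the upper regularization $u^*$ belongs to $F(X)$. By Choquet's lemma, some countable subfamily has the same $u^*$.

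\begin{definition}
A set $E$ is polar in $X$ if $E\subset\{u=-\infty\}$ for some $u\in F(X)$. It is globally polar if it is polar in $\R^N$. It is locally polar if each of its points has a neighbourhood $X$ in which $E\cap X$ is polar. It is negligible if $E\subset\{u<u^*\}$, where $u$ is the supremum of a family in some $F(X)$ which is locally bounded from above.
\end{definition}

\begin{example}\label{sep}
Let $\Sigma$ consist of the orthonormal bases of the complex lines in $\C^2\times\{0\}$ and of the line $\{0\}\times\C$. The $F$-subharmonic functions are then called separately plurisubharmonic. Their restrictions to the slices $w=\mathrm{const}$ and $(\zeta,z)=\mathrm{const}$ are plurisubharmonic, the constant $-\infty$ being allowed.
\end{example}

\subsection{Calibrations}

A constant $p$-form $\phi$ on $\R^N$ is a calibration if its maximum on orthonormal $p$-tuples is $1$. A $p$-plane on which $|\phi|=1$ is called calibrated. Let $\Sigma$ be the set of all orthonormal bases of calibrated planes. The $F$-subharmonic functions are then the $\phi$-plurisubharmonic functions of \cite{HL09}.

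Write the points of $\R^8=\C^2\times\R\times\R^3$ as $(\zeta,z,t,y)$, with $y=(w,s)\in\C\times\R$, and set
\[
\phi_0=\omega\wedge dt+dy_1\wedge dy_2\wedge dy_3 .
\]

\begin{lemma}\label{cal}
The form $\phi_0$ is a calibration. Its calibrated planes are $\R^3$ and the planes $\ell\times\R$, where $\ell\subset\C^2$ is a complex line.
\end{lemma}

\begin{proof}
A $3$-plane in $\C^2\times\R$ has an orthonormal basis with $e_1,e_2\in\C^2$, and $\omega\wedge dt$ takes the value $\omega(e_1,e_2)dt(e_3)$ on it. So $\omega\wedge dt$ is a calibration whose planes are the $\ell\times\R$. A general $3$-plane has an orthonormal basis whose projections to $\C^2\times\R$ are orthogonal, of lengths $\cos\theta_i$ with $0\le\theta_i\le\pi/2$. On this basis,
\[
|\phi_0|\le\prod_{i=1}^3\cos\theta_i+\prod_{i=1}^3\sin\theta_i\le\cos(\theta_1-\theta_2)\max(\cos\theta_3,\sin\theta_3)\le1 .
\]
By symmetry in the indices, equality forces the $\theta_i$ to be all $0$ or all $\pi/2$.
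\end{proof}

Thus a separately plurisubharmonic function of $(\zeta,z,w)$ is $\phi_0$-plurisubharmonic when regarded as a function on $\R^8$. Conversely, let $u$ be $\phi_0$-plurisubharmonic. Then $u$ is subharmonic in $y$. Moreover, for fixed $y$ and holomorphic $f$, the function $v(\zeta,t)=u(\zeta,f(\zeta),t,y)$ is a subsolution:
\begin{equation}\label{leaf}
\Delta_\zeta v+(1+|f'(\zeta)|^2)\,\partial_t^2v\ge0 .
\end{equation}
In both statements the constant $-\infty$ is allowed. They follow from the chain rule when $u$ is smooth, and by decreasing limits in general. Recall that a subsolution of \eqref{leaf} on a connected open set which equals $-\infty$ on a nonempty open subset is identically $-\infty$.

\subsection{Two results on elliptic equations}

The first result is a special case of Fatou's theorem for operators with smooth coefficients.

\begin{theorem}[see \cite{Wi}]\label{fatou}
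Let $\mathcal L=\sum a_{ij}\partial_i\partial_j$ be an elliptic operator with smooth coefficients on $\R^3$. Let $W$ be a bounded convex domain, and let $A$ be a compact subset of a flat, relatively open part of $\partial W$. The $\mathcal L$-harmonic measure $H$ of $A$ in $W$ satisfies $0\le H\le1$ and tends to $0$ at every point of $\partial W\setminus A$. It tends to $1$ along the inner normal at almost every point of $A$.
\end{theorem}

\begin{theorem}[\cite{CIL}, Theorem 3.2]\label{sums}
Let $v$ be continuous, and suppose that $v(x)-v(x')-\Psi(x,x')$ has a local maximum at a point near which $\Psi$ is $C^2$. For every $\varepsilon>0$ there are matrices $Y$ and $Y'$, belonging to the closed superjet of $v$ at $x$ and to the closed subjet of $v$ at $x'$ respectively, such that $\operatorname{diag}(Y,-Y')\le D^2\Psi+\varepsilon I$ at that point.
\end{theorem}

\section{A family of holomorphic curves and some estimates}

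Set $M=200$. We denote by $\alpha$ a finite word in the letters $1,\dots,M$, by $|\alpha|$ its length, and by $\alpha i$ the word obtained by appending $i$.

We first construct the Cantor set. Fix distinct points $b_1,\dots,b_M\in\C$ with $|b_i|\le1/2$, and put $m_i(\tau)=(\tau-b_i)/(1-\bar b_i\tau)$. Let $L_k=6^kL$, where $L\ge1$ is so large that the discs $\{|m_i|\le e^{-L}\}$ are disjoint. We define closed discs $D_\alpha$, together with M\"obius maps $\chi_\alpha$ of $D_\alpha$ onto the closed unit disc. For the empty word, $\chi_\emptyset$ is the identity. If $|\alpha|=k-1$, set
\[
D_{\alpha i}=\{w\in D_\alpha:\ |m_i(\chi_\alpha(w))|\le e^{-L_k}\},\qquad \chi_{\alpha i}=e^{L_k}\,m_i\circ\chi_\alpha .
\]
Let $S=\bigcap_k\bigcup_{|\alpha|=k}D_\alpha$. The map $\tau\mapsto m_i^{-1}(e^{-L_k}\tau)$ multiplies distances in the unit disc by a factor between $e^{-L_k}/3$ and $3e^{-L_k}$. Hence the points $w\in S$ correspond bijectively to infinite words $(i_1(w),i_2(w),\dots)$. Furthermore,
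\begin{equation}\label{log}
\log\frac4{|w-w'|}\le C6^k\quad\text{if the words of $w,w'\in S$ first differ at the letter number $k+1$}.
\end{equation}

Put $\beta_\emptyset=1$. If $|\alpha|=k-1$, define a continuous function on $\C$ by
\[
\beta_{\alpha i}=\min\big\{1,\,-L_k^{-1}\log|m_i\circ\chi_\alpha|\big\}\ \text{ on }D_\alpha,\qquad \beta_{\alpha i}=0\ \text{ elsewhere}.
\]
Let $\nu_\alpha$ be the image under $\chi_\alpha^{-1}$ of the normalized arc length on the unit circle.

\begin{lemma}\label{beta}
There is a constant $C_0$ such that, whenever $|\alpha|=k-1$,
\[
\sum_i\beta_{\alpha i}\le\Big(1+\frac{C_0}{L_k}\Big)\beta_\alpha,\qquad
\frac1{2\pi}\Delta\beta_{\alpha i}\le\frac1{L_k}\,(3\nu_\alpha-\nu_{\alpha i}).
\]
\end{lemma}

\begin{proof}
On $D_\alpha$ we have $\beta_\alpha=1$, and at most one of the $\beta_{\alpha i}$ exceeds $L/L_k$. This gives the first inequality with $C_0=ML$. The function $L_k\beta_{\alpha i}$ is a truncated Green function of $D_\alpha$, extended by zero. Its Laplacian is $2\pi(\nu-\nu_{\alpha i})$, where $\nu$ is the harmonic measure of $D_\alpha$ at $\chi_\alpha^{-1}(b_i)$. Since $|b_i|\le1/2$, the Poisson formula gives $\nu\le3\nu_\alpha$.
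\end{proof}

We turn to the curves. Fix $M$ disjoint closed discs $\Delta_1,\dots,\Delta_M$ in the unit disc, at mutual distances at least $d_0>0$. Choose $\lambda\in(0,1/200)$ so small that
\begin{equation}\label{lambda}
M\le\log\Big(1+\frac1{20\lambda}\Big),\qquad
\Gamma:=\log\Big(1+\frac3\lambda\Big)+M\log\Big(1+\frac{10}{d_0}\Big)\le2\log\Big(1+\frac1{20\lambda}\Big).
\end{equation}

Let $\mathbb H$ be the open upper half-plane. Choose distinct points $p_j\in\mathbb H$, $j\ge1$, with $|p_j|<1$, whose set of accumulation points is $J=[-1/2,1/2]$. Choose $\rho_j>0$ such that the discs $\bar B(p_j,\rho_j)$ are disjoint and lie in $\mathbb H$. Then choose $r_j<\rho_j/2$ with $\sum_j\log(4/\rho_j)/\log(1/r_j)\le1/4$. The function
\[
P(\zeta)=\sum_j\frac{\log(4/|\zeta-p_j|)}{\log(1/r_j)},\qquad|\zeta|<2,
\]
is positive and superharmonic, and
\begin{equation}\label{P}
P\ge1\ \text{ on }\bigcup_jB(p_j,2r_j),\qquad P\le\frac14\ \text{ outside }\bigcup_jB(p_j,\rho_j).
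\end{equation}
Let $\vartheta_j$ be a smooth function which vanishes near $p_j$ and equals $1$ outside $B(p_j,r_j)$. Choose $c_j>0$ so small that $c_j\vartheta_j(\zeta)/(\zeta-p_j)$ has norm at most $2^{-j-1}\lambda$ in $C^j(\C)$. Set
\[
h_k(\zeta)=\lambda+\sum_{j\le k}\frac{c_j}{\zeta-p_j},\qquad\Lambda_0=1,\qquad\Lambda_k=h_1\cdots h_k .
\]
We shall use the open sets
\begin{gather*}
\Omega_n=\C\setminus\bigcup_{j\le n}\bar B(p_j,r_j),\qquad
\mathcal D=\Big\{\zeta\in\mathbb H:\ \frac{c_j}{|\zeta-p_j|}<0.24\text{ for all }j\Big\},\\
V_j=\Big\{\zeta:\ 0.21<\frac{c_j}{|\zeta-p_j|}<0.24\Big\}\subset\mathcal D\cap B(p_j,r_j).
\end{gather*}
By the choice of the $c_j$,
\begin{equation}\label{h}
\frac\lambda2\le|h_k|\le2\lambda\ \text{ on }\Omega_k,\qquad|h_k|\le\frac14\ \text{ on }\bar{\mathcal D},\qquad|h_k|\ge\frac15\ \text{ on }V_j\text{ if }k\ge j .
\end{equation}
Given digits $d_i\in\Delta_i$, define
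\[
g(\zeta,w)=\sum_{k\ge0}\Lambda_k(\zeta)\,d_{i_{k+1}(w)},\qquad\zeta\in\bar{\mathcal D},\ w\in S .
\]
This function is continuous, holomorphic in $\zeta\in\mathcal D$, and bounded by $4/3$.

Let $\tilde S=S\times[0,1]\subset\R^3$, and write $g(\zeta,y)=g(\zeta,w)$ for $y=(w,s)\in\tilde S$. Let $\mu$ be the probability measure on $\tilde S$ under which $s$ and the letters of $w$ are independent and uniformly distributed.

\begin{proposition}\label{fibres}
The digits can be chosen so that almost every $\zeta\in\bigcup_jV_j$ has the following property. For every compact $T\subset\tilde S$ with $\mu(T)>0$, the fibre $\{y\in T:g(\zeta,y)=z\}$ has positive Newtonian capacity for all $z$ in a set of positive area.
\end{proposition}

\begin{proof}
Let the $d_i$ be independent and uniformly distributed on $\Delta_i$. Fix $\zeta\in V_j$, and suppose that the words of $w,w'$ first differ at the letter number $k+1$. Then $g(\zeta,w)-g(\zeta,w')$ is a linear form in the digits. By \eqref{h}, the coefficient of $d_{i_{k+1}(w)}$ in this form has modulus at least
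\[
|\Lambda_k|\Big(1-\sum_{l\ge1}4^{-l}\Big)\ge c\,5^{-k},
\]
where $c$ depends on $j$. Hence $|g(\zeta,w)-g(\zeta,w')|\le2\varepsilon$ with probability at most $C\,25^k\varepsilon^2$. By \eqref{log}, the integral of $|y-y'|^{-1}$ over $s,s'\in[0,1]$ is at most $C6^k$. Therefore
\[
W_\varepsilon(\zeta)=\frac1{\varepsilon^2}\iint\mathbf 1_{\{|g(\zeta,y)-g(\zeta,y')|\le2\varepsilon\}}\frac{d\mu(y)\,d\mu(y')}{|y-y'|}
\]
has expectation at most $C\sum_k(150/M)^k<\infty$, uniformly in $\varepsilon$. By Fatou's lemma and Fubini's theorem, we can fix the digits so that $\liminf_{n}W_{1/n}(\zeta)<\infty$ for almost every $\zeta\in\bigcup_jV_j$.

Fix such a $\zeta$, and set $T_\varepsilon(z)=\{y\in T:|g(\zeta,y)-z|\le\varepsilon\}$. Let $I_\varepsilon(z)$ be the Newtonian energy of the restriction of $\mu$ to this set. Then
\[
\mu(T_\varepsilon(z))^2\le I_\varepsilon(z)\capa T_\varepsilon(z),\qquad\int I_\varepsilon(z)\,dz\le\pi\varepsilon^4W_\varepsilon(\zeta),
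\]
where $dz$ denotes area. The Cauchy--Schwarz inequality yields
\[
\big(\pi\varepsilon^2\mu(T)\big)^2=\Big(\int\mu(T_\varepsilon(z))\,dz\Big)^2\le\pi\varepsilon^4W_\varepsilon(\zeta)\int\capa T_\varepsilon(z)\,dz .
\]
As $\varepsilon\downarrow0$, the compact sets $T_\varepsilon(z)$ decrease to the fibre $T_0(z)$, and they are empty for large $|z|$. So the last integral tends to $\int\capa T_0(z)\,dz$, which must be positive.
\end{proof}

From now on, the digits are fixed as in Proposition \ref{fibres}.

\section{Barrier functions and propagation properties}

For a word $\alpha=(\alpha_1,\dots,\alpha_k)$ and $(\zeta,z)\in\Omega_k\times\C$, put
\[
g_\alpha=\sum_{l<k}\Lambda_l\,d_{\alpha_{l+1}},\qquad\delta_\alpha=|z-g_\alpha(\zeta)|+4|\Lambda_k(\zeta)| .
\]
The function $\log\delta_\alpha$ is continuous. It is plurisubharmonic, because $\delta_\alpha$ is a sum of moduli of holomorphic functions. Set $e_{\alpha i}=\log(\delta_\alpha/\delta_{\alpha i})$. The point of the next lemma is that the constant $2$ is much smaller than the number $M$ of terms.

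\begin{lemma}\label{key}
Let $|\alpha|=k$ and $\zeta\in\Omega_{k+1}$. Then $e_{\alpha i}\ge0$ and $\sum_ie_{\alpha i}\le\Gamma$. If $k\ge1$, then
\[
\sum_ie_{\alpha i}\le2e_\alpha .
\]
\end{lemma}

\begin{proof}
Since $g_{\alpha i}-g_\alpha=\Lambda_kd_i$ and $|h_{k+1}|\le1/2$, we have $|\Lambda_k|\le\delta_\alpha-\delta_{\alpha i}\le5|\Lambda_k|$. Thus
\begin{equation}\label{e}
\log\Big(1+\frac{|\Lambda_k|}{\delta_{\alpha i}}\Big)\le e_{\alpha i}\le\log\Big(1+\frac{5|\Lambda_k|}{\delta_{\alpha i}}\Big).
\end{equation}
For every $i$, we have $\delta_{\alpha i}\ge4|\Lambda_{k+1}|\ge2\lambda|\Lambda_k|$. The points $g_{\alpha i}$ are at mutual distances at least $d_0|\Lambda_k|$, so $\delta_{\alpha i}\ge d_0|\Lambda_k|/2$ with at most one exception. Hence $\sum_ie_{\alpha i}\le\Gamma$.

Now let $k\ge1$ and $x=\delta_\alpha/|\Lambda_k|$. The lower bound in \eqref{e}, applied one level earlier, gives
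\[
e_\alpha\ge\log\Big(1+\frac1{2\lambda x}\Big).
\]
If $x\le10$, then $\Gamma\le2e_\alpha$ by \eqref{lambda}. If $x\ge10$, then $\delta_{\alpha i}\ge\delta_\alpha/2$, and \eqref{e} gives $\sum_ie_{\alpha i}\le10M/x$. The function $x\log(1+1/(2\lambda x))$ is increasing, so \eqref{lambda} shows that $e_\alpha\ge10M/x$ in this case.
\end{proof}

Define $q_0=1$ and $q_k=q_{k-1}/(1+C_0/L_k)$. These numbers decrease to a limit $q>0$. On $\Omega_n\times\C\times\C$, set
\[
u_n(\zeta,z,w)=\log(|z|+4)+3\Gamma\log^+|w|-\sum_{1\le|\alpha|\le n}q_{|\alpha|}\,\beta_\alpha(w)\,e_\alpha(\zeta,z).
\]
Let $C_1=\log6+3\Gamma\log2$.

\begin{proposition}\label{barrier}
The function $u_n$ is continuous and separately plurisubharmonic, and $u_n\le C_1$ when $|z|,|w|\le2$. Moreover, for $\zeta\in\bigcap_n\Omega_n$ the following hold:
\begin{description}
\item[(i)] the sequence $u_n(\zeta,z,w)$ is nonincreasing, and it is eventually constant if $w\notin S$;
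\item[(ii)] if $\operatorname{Im}\zeta\ge0$ and $w\in S$, then $u_n(\zeta,g(\zeta,w),w)\le C_1-qn$.
\end{description}
\end{proposition}

\begin{proof}
Since $\delta_\emptyset=|z|+4$, summation by parts gives
\[
u_n=3\Gamma\log^+|w|+\sum_{|\alpha|<n}\Big(q_{|\alpha|}\beta_\alpha-q_{|\alpha|+1}\sum_i\beta_{\alpha i}\Big)\log\delta_\alpha+\sum_{|\alpha|=n}q_n\beta_\alpha\log\delta_\alpha .
\]
The coefficients depend only on $w$, and they are nonnegative by Lemma \ref{beta}. So $u_n$ is plurisubharmonic in $(\zeta,z)$.

For the variable $w$ we use the original expression. By Lemma \ref{beta} and the positivity of the $e_\alpha$,
\[
\frac1{2\pi}\Delta_wu_n\ge\Big(3\Gamma-\frac{3q_1}{L_1}\sum_ie_i\Big)\nu_\emptyset+\sum_{k=1}^{n-1}\sum_{|\alpha|=k}\Big(\frac{q_k}{L_k}e_\alpha-\frac{3q_{k+1}}{L_{k+1}}\sum_ie_{\alpha i}\Big)\nu_\alpha .
\]
Since $L_{k+1}=6L_k$, every bracket is nonnegative by Lemma \ref{key}.

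The upper bound and the monotonicity follow from $e_\alpha\ge0$. If $w\notin S$, only finitely many $\beta_\alpha(w)$ are nonzero, which proves (i). In case (ii), let $\alpha$ consist of the first $k\ge1$ letters of $w$. Then $\beta_\alpha(w)=1$, and $\delta_\alpha\le6|\Lambda_k|$ at $z=g(\zeta,w)$. Hence $e_\alpha\ge\log\big(4|\Lambda_{k-1}|/(6|\Lambda_k|)\big)\ge1$, and we sum over $k\le n$.
\end{proof}

In the opposite direction, the curves cannot lie in a polar set over an annulus $V_j$.

\begin{lemma}\label{spread}
Let $Z\subset\C$ be open, $I$ an open interval, $B\subset\R^3$ an open ball, and $T\subset\tilde S\cap B$ a compact set with $\mu(T)>0$ and $g(V_j\times T)\subset Z$. There is no $\phi_0$-plurisubharmonic function $u$ on $V_j\times Z\times I\times B$ such that
\[
u(\zeta,g(\zeta,y),t,y)=-\infty\quad\text{for all }\zeta\in V_j,\ t\in I,\ y\in T.
\]
\end{lemma}

\begin{proof}
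Suppose that $u$ exists. By Proposition \ref{fibres}, for almost every $\zeta\in V_j$ and every $t\in I$, there is a set of values $z$ of positive area for which $u(\zeta,z,t,\cdot)$ equals $-\infty$ on a set of positive capacity. Being subharmonic, this function is then identically $-\infty$ on $B$. By Fubini's theorem, the Borel set $\{u=-\infty\}$ has positive volume. This contradicts the local integrability of $u$.
\end{proof}

The annuli accumulate at every point of $J$. We now show that they can be reached from $J$ inside any given neighbourhood.

\begin{proposition}\label{null}
Let $u$ be $\phi_0$-plurisubharmonic on an open set $O\subset\R^8$. Then the set
\[
A=\big\{(\zeta,t,y)\in J\times[0,1]\times\tilde S:\ (\zeta,g(\zeta,y),t,y)\in O,\ \ u(\zeta,g(\zeta,y),t,y)=-\infty\big\}
\]
has measure zero for the product of length on $J$, length on $[0,1]$, and $\mu$.
\end{proposition}

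\begin{proof}
Suppose not. Choose $(\zeta_0,t_0,y_0)\in A$ such that each of its neighbourhoods meets $A$ in positive measure. By continuity of $g$, there are a half-disc $Q=B(\zeta_0,r)\cap\mathbb H$ with $r<1$, a disc $Z$, an interval $I\ni t_0$ and a ball $B\ni y_0$, all open, such that $Q\times Z\times I\times B$ is relatively compact in $O$ and
\[
g\big((\bar Q\cap\bar{\mathcal D})\times(\tilde S\cap B)\big)\subset Z .
\]
We may assume that $u\le0$ on the closure of this product. By Fubini's theorem, there is a compact $T\subset\tilde S\cap B$ with $\mu(T)>0$ such that, for each $y\in T$, the section of $A$ at $y$ contains a compact set $A_y\subset(\zeta_0-r,\zeta_0+r)\times I$ of positive area.

Fix $y\in T$ and put $v(\zeta,t)=u(\zeta,g(\zeta,y),t,y)$. This function is upper semicontinuous on $(\bar Q\cap\bar{\mathcal D})\times\bar I$. It satisfies \eqref{leaf} on $(Q\cap\mathcal D)\times I$, with $f=g(\cdot,y)$.

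Define $\tilde h_k$ and $\tilde g$ in the same way as $h_k$ and $g(\cdot,y)$, with $c_j\vartheta_j$ in place of $c_j$. Then $|\tilde h_k|\le2\lambda$, and the derivatives of $\tilde h_k$ of any fixed order are bounded uniformly in $k$. Hence $\tilde g$ is smooth on $\C$. The operator
\[
\mathcal L=\Delta_\zeta+(1+|\partial_\zeta\tilde g|^2)\,\partial_t^2
\]
has smooth coefficients, and it agrees with the operator in \eqref{leaf} on
\[
W=\Big(Q\setminus\bigcup_j\bar B(p_j,r_j)\Big)\times I .
\]
Let $H$ be the $\mathcal L$-harmonic measure of $A_y$ in $Q\times I$. For $\varepsilon>0$, the function $H-P+\varepsilon v$ is $\mathcal L$-subharmonic on $W$. Its upper limit is nonpositive at every boundary point. Indeed, $v\to-\infty$ on $A_y$, we have $H\to0$ on the rest of $\partial(Q\times I)$, and $P\ge1$ near the circles $|\zeta-p_j|=r_j$. By the maximum principle,
\begin{equation}\label{two}
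\varepsilon v\le P-H\quad\text{on }W .
\end{equation}

By Theorem \ref{fatou}, $H\to1$ along some inner normal. The discs $\bar B(p_j,\rho_j)$ are disjoint and locally finite in $\mathbb H$, so they cannot cover a final segment of this normal. By \eqref{P}, we have $P-H<0$ on a nonempty open subset of $W$. Letting $\varepsilon\to0$ in \eqref{two}, we find that $v=-\infty$ there.

The set $Q\cap\mathcal D$ is connected. To see this, note that a segment in $Q$ meets finitely many of the removed discs. It can be diverted around each of them along a slightly larger circle, since a circle in $\mathbb H$ has connected intersection with $Q$. Therefore $v\equiv-\infty$ on $(Q\cap\mathcal D)\times I$. This holds for every $y\in T$, and $Q$ contains some $V_j$. We obtain a contradiction with Lemma \ref{spread}.
\end{proof}

\section{Failure of Lelong's two properties}

Let $U=B(3i,1)$ and $K=\bar B(3i,1/2)$. Then $U\subset\mathcal D\cap\bigcap_n\Omega_n$. Define compact subsets of $\C^3$ by
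\[
E_1=\{(\zeta,g(\zeta,w),w):\ \zeta\in K,\ w\in S\},\qquad
E_2=\{(\zeta,g(\zeta,w),w):\ \zeta\in J,\ w\in S\}.
\]
Let $\tilde E_i\subset\R^8$ be the set of points with $(\zeta,z,w)\in E_i$ and $t,s\in[0,1]$.

\begin{theorem}\label{main}
For separately plurisubharmonic functions on $\C^2\times\C$, the following hold:
\begin{description}
\item[(i)] the compact set $E_1$ is locally polar, but it is not globally polar;
\item[(ii)] the compact set $E_2$ is negligible, but it is not a countable union of locally polar sets.
\end{description}
The same statements hold for $\tilde E_1$ and $\tilde E_2$ with respect to the calibration $\phi_0$ on $\R^8$. In particular, both (L1) and (L2) fail in these two theories.
\end{theorem}

\begin{proof}
Separately plurisubharmonic functions lift to $\phi_0$-plurisubharmonic functions. So it suffices to prove the positive assertions on $\C^3$ and the negative ones on $\R^8$.

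(i) By Proposition \ref{barrier}, the functions $u_n$ decrease on $U\times\C^2$ to a function which is finite for $w\notin S$ and equals $-\infty$ on $E_1$. The limit is separately plurisubharmonic, so $E_1$ is locally polar.

Suppose that $u$ is $\phi_0$-plurisubharmonic on $\R^8$ and equals $-\infty$ on $\tilde E_1$. For each $y\in\tilde S$, the function $u(\zeta,g(\zeta,y),t,y)$ satisfies \eqref{leaf} on the connected set $\mathcal D\times\R$. It equals $-\infty$ on $K\times[0,1]$, and hence everywhere. This contradicts Lemma \ref{spread} with $T=\tilde S$.

(ii) On the polydisc $X=\{|\zeta|,|z|,|w|<2\}$, define
\[
v_n=\begin{cases}
\max\Big\{-1,\ -P+\dfrac{u_n-C_1}{qn}\Big\},&\zeta\in\Omega_n,\\[2mm]
-1,&\zeta\in\bigcup_{j\le n}B(p_j,2r_j).
\end{cases}
\]
The two open sets cover $X$, and the two formulas agree on their intersection by \eqref{P}. So $v_n$ is separately plurisubharmonic, with $-1\le v_n\le0$. Let $v=\sup_nv_n$. By Proposition \ref{barrier}(ii), we have $v=-1$ on $E_2$. By Proposition \ref{barrier}(i) and \eqref{P}, we have $v\ge-1/4$ wherever $\operatorname{Im}\zeta<0$ and $w\notin S$. Such points accumulate at every point of $E_2$. Thus $v^*\ge-1/4$ on $E_2$, and $E_2$ is negligible.

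A locally polar set is covered by countably many sets of the form $\{u=-\infty\}$, each $u$ being defined on some open set. By Proposition \ref{null}, countably many such sets cannot cover $\tilde E_2$.
\end{proof}

\begin{remark}
Both properties also fail for separately plurisubharmonic functions on $\C^k\times\C^l$, whenever $k\ge2$ and $l\ge1$. Indeed, consider the products of $E_1$ and $E_2$ with a closed polydisc in the additional variables. The functions constructed above lift. In the other direction, countably many locally integrable functions remain locally integrable on almost every slice $\C^2\times\C$, where Theorem \ref{main} applies.
\end{remark}

\section{Lelong's properties in special Lagrangian, $G_2$ and $Spin(7)$ geometry}

In this section, we make the following assumptions on $\Sigma$.
\begin{description}
\item[(H1)] The matrix $a_0$ can be taken to be a multiple of the identity.
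\item[(H2)] For every $\sigma\in\Sigma$ and every unit vector $e\in\R^N$, there is $\sigma'\in\Sigma$ such that $|\sigma-\sigma'|^2<2|(\sigma-\sigma')^Te|^2$.
\end{description}
It is convenient to work with $F$-superharmonic functions. By (H1), they are superharmonic in the usual sense. We call a continuous $F$-superharmonic function $v$ a solution if, whenever $\psi\in C^2$ and $v-\psi$ has a local maximum at $x$, we have $\tr(\sigma^TD^2\psi(x)\sigma)\ge0$ for some $\sigma\in\Sigma$.

\begin{lemma}\label{harnack}
There are constants $\gamma\in(0,1)$ and $C$, depending only on $\Sigma$, such that every solution $v$ on $B(0,r)$ satisfies
\[
|v(x)-v(x')|\le C\Big(\frac{|x-x'|}r\Big)^\gamma\osc_{B(0,r)}v,\qquad x,x'\in B(0,r/2).
\]
If $v\ge0$, then also $v(x)\le Cv(x')$ for these $x,x'$.
\end{lemma}

\begin{proof}
By compactness, there are $\gamma,c>0$ such that $\sigma'$ in (H2) can always be chosen with
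\begin{equation}\label{gap}
|\sigma-\sigma'|^2-(2-\gamma)|(\sigma-\sigma')^Te|^2\le-c .
\end{equation}
By scaling and approximation, assume that $r=1$, that $v$ is continuous on the closed ball, and that its oscillation is at most $1$. Fix $x_0\in B(0,1/2)$ and set
\[
\Psi(x,x')=\kappa|x-x'|^\gamma+4|x-x_0|^2+4|x'-x_0|^2 .
\]
A positive maximum of $v(x)-v(x')-\Psi$ must be attained at interior points $x\ne x'$. Let $Y,Y'$ be given by Theorem \ref{sums} with $\varepsilon=1$. There is $\sigma\in\Sigma$ with $\tr(\sigma^TY\sigma)\ge0$. Choose $\sigma'$ as in \eqref{gap} for $e=(x-x')/|x-x'|$. Since $\tr(\sigma'^TY'\sigma')\le0$, we get
\[
0\le\tr(\sigma^TY\sigma)-\tr(\sigma'^TY'\sigma')\le-c\gamma\kappa|x-x'|^{\gamma-2}+C .
\]
This is false for large $\kappa$. Hence $v(x)-v(x_0)\le\Psi(x,x_0)$, which proves the first estimate.

Now let $v\ge0$. Let $x_1$ maximize $(1-|x|)^Nv(x)$, and put $d=1-|x_1|$. Then $v\le2^Nv(x_1)$ on $B(x_1,d/2)$. By the first estimate, $v\ge v(x_1)/2$ on $B(x_1,cd)$. The mean value inequality gives $d^Nv(x_1)\le C\int_{B(0,1)}v\le Cv(0)$. Thus $v\le Cv(0)$ on $B(0,1/2)$, and the second estimate follows by a chain of balls.
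\end{proof}

Fix a ball $B=B(0,R)$. For $f\ge0$, let $Rf$ be the infimum of the $F$-superharmonic majorants of $f$ on $B$. For $E\Subset B$, write $R^E=R\mathbf 1_E$, and let $\hat R^E$ be its lower semicontinuous regularization.

\begin{lemma}\label{reduced}
If $G\Subset B$ is open, then $R^G$ is $F$-superharmonic and equals $1$ on $G$. For every $E\Subset B$, there are decreasing open sets $G_j\supset E$, contained in the $1/j$-neighbourhood of $E$, such that $R^{G_j}\to\hat R^E$ locally uniformly on $B\setminus\bar E$. The function $\hat R^E$ satisfies the Harnack inequality of Lemma \ref{harnack} on every ball in $B\setminus\bar E$.
\end{lemma}

\begin{proof}
First let $f\not\equiv0$ be continuous with compact support. The regularization of $v=Rf$ is itself a majorant of $f$, so $v$ is $F$-superharmonic. Also $0<v\le C(R^2-|x|^2)$.

Continuity follows from Walsh's argument \cite{Wa}. Given $\varepsilon>0$ and a sufficiently small vector $\xi$, take $\min(v,v(\cdot+\xi)+\varepsilon)$ on $B\cap(B-\xi)$ and $v$ on the rest of $B$. This function equals $v$ near $\partial B$, so it is an $F$-superharmonic majorant of $f$. Hence $v\le v(\cdot+\xi)+\varepsilon$.

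Moreover, $v$ is a solution outside the support of $f$. Otherwise some $\psi$ touches $v$ from above at such a point $x_0$, with $\tr(\sigma^TD^2\psi(x_0)\sigma)<0$ for all $\sigma$. We could then replace $v$ near $x_0$ by $\min(v,\psi+\varepsilon|x-x_0|^2-\varepsilon')$, with $0<\varepsilon'\ll\varepsilon\ll1$, and obtain a smaller majorant.

If $G$ is open, take such functions $f_k\uparrow\mathbf 1_G$. Then $Rf_k\uparrow R^G$, so $R^G$ is $F$-superharmonic and satisfies both estimates of Lemma \ref{harnack} outside $\bar G$. For general $E$, lower semicontinuity of the majorants gives $R^E=\inf R^G$ over the open sets $G\supset E$. By Choquet's lemma, we can choose $G_j$ as stated so that $\lim_jR^{G_j}$ has regularization $\hat R^E$. The functions $R^{G_j}$ are eventually equicontinuous on each compact subset of $B\setminus\bar E$, and the result follows.
\end{proof}

In the next proof we improve a majorant separately inside each piece of an open cover. This is an analytic version of the restarting argument used in gambling theory; compare \cite{MPS}.

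\begin{proposition}\label{thin}
There is $\eta>0$, depending only on $\Sigma$, with the following property. If $E\Subset B$ and $\hat R^E\le\eta$ on $E$, then $\hat R^E=0$.
\end{proposition}

\begin{proof}
Every bounded open set $G$ has a locally finite Whitney cover by closed cubes $Q$ with $3Q\subset G$. The cover can be split into $N_0$ families, in each of which the cubes $3Q$ are disjoint. Here $N_0$ depends only on $N$. Set $\delta=1/(4N_0)$.

By lower semicontinuity, $\hat R^E\le\eta$ on $\bar E$. Let $x\notin\bar E$ be close to $\bar E$, let $x'\in\bar E$ be a nearest point, and put $d=|x-x'|$. The Harnack inequality on $B(x,d)$ and the mean value inequality on $B(x',2d)$ give $\hat R^E(x)\le C\hat R^E(x')$. So, for a suitable $\eta$, we have $\hat R^E\le\delta$ on a neighbourhood of $\bar E$.

Let $G\Subset B$ be an open subset of this neighbourhood which contains $E$. Let $(Q_i)$ be one of its $N_0$ families, and set $E'=E\cap\bigcup_iQ_i$. We claim that
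\begin{equation}\label{claim}
R^{E'}\le2\delta R^G\quad\text{on }B\setminus G .
\end{equation}
Put $v=\hat R^{E'}$, so that $v\le\delta$ on $G$. Choose smooth functions $\psi_i\ge0$, supported in the interior of $3Q_i$ and equal to $1$ near $2Q_i$. Choose $t_i>0$ so small that
\[
\psi=\delta\big(1-|x|^2/R^2\big)-\sum_it_i\psi_i
\]
is $C^2$, concave and nonnegative on $B$. The function $w_0=\min(v+\psi,2\delta R^G)$ is $F$-superharmonic, and it equals $v+\psi$ on $G$.

The closed shell between $2Q_i$ and $3Q_i$ does not meet $\overline{E'}$. By Lemma \ref{reduced}, there is an $F$-superharmonic function $v_i$ with $v\le v_i\le1$, such that $v_i=1$ on $E'$ and $v_i<v+t_i$ on this shell. Define inductively
\[
w_i=\begin{cases}
v_i+\psi&\text{on }2Q_i,\\
\min(v_i+\psi,\ v+\psi+t_i\psi_i)&\text{on }3Q_i\setminus2Q_i,\\
w_{i-1}&\text{elsewhere}.
\end{cases}
\]
Both entries of the minimum are $F$-superharmonic in the interior of $3Q_i$. The minimum equals $v_i+\psi$ near $\partial(2Q_i)$, and it equals $v+\psi=w_{i-1}$ near $\partial(3Q_i)$. Hence $w_i$ is $F$-superharmonic. The sequence $(w_i)$ is nonnegative, increasing and bounded. Its limit is at least $1$ on $E'$ and equals $w_0$ outside $G$. This proves \eqref{claim}.

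Summing over the families, we obtain $R^E\le R^G/2$ on $B\setminus G$. Take $G=G_j$ from Lemma \ref{reduced} and let $j\to\infty$. Then $\hat R^E\le\hat R^E/2$ on $B\setminus\bar E$. So $\hat R^E$ vanishes there, and it vanishes identically by the minimum principle.
\end{proof}

\begin{theorem}\label{positive}
Suppose that (H1) and (H2) hold. Then every negligible set and every locally polar set is globally polar. In particular, (L1) and (L2) hold for the special Lagrangian calibration on $\C^n$, $n\ge3$, for the associative and coassociative calibrations on $\R^7$, and for the Cayley calibration on $\R^8$.
\end{theorem}

\begin{proof}
Call a set $E$ null if $E\Subset B$ and $\hat R^E=0$ for some ball $B$, with any centre. We first show that null sets are globally polar. We may take $B=B(0,R)$. Choose $r<\rho<R$ with $E\Subset B(0,r)$, and put $\psi=\rho^2-|x|^2$. By Lemma \ref{reduced}, for each $k\ge1$ there is an open set $G\supset E$ such that $R^G<2^{-k}\psi$ near the sphere $|x|=r$. Let $v_k$ be equal to $R^G$ for $|x|\le r$, to $\min(R^G,2^{-k}\psi)$ for $r<|x|<\rho$, and to $2^{-k}\psi$ for $|x|\ge\rho$. This function is $F$-superharmonic on $\R^N$, and $v_k\ge-2^{-k}|x|^2$. The functions
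\[
v_1+\dots+v_k-2^{-k}|x|^2
\]
increase to an $F$-superharmonic function which is infinite on $E$ and bounded from below by $-|x|^2$. A sum of such functions with sufficiently small positive coefficients shows that countable unions of null sets are globally polar.

If $v\ge0$ is $F$-superharmonic on $B$ and infinite on $E\Subset B$, then $R^E\le\varepsilon v$ for all $\varepsilon>0$. So $E$ is null, and every locally polar set is a countable union of null sets.

Finally, let $v$ be the infimum of a family of $F$-superharmonic functions which is locally bounded from below, and let $\hat v$ be its lower regularization. The set $\{\hat v<v\}$ is covered by the sets
\[
E=\big\{x\in\tfrac12B:\ \hat v(x)\le a+\eta(b-a),\ v(x)\ge b\big\},
\]
where $a<b$ are rational and $B$ is a ball with rational centre and radius on which $\hat v>a$. For such a set we have $R^E\le(v-a)/(b-a)$ on $B$. Hence $\hat R^E\le\eta$ on $E$, and $E$ is null by Proposition \ref{thin}.

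The assertion about the four calibrations follows from Proposition \ref{algebra}.
\end{proof}

\begin{remark}
The special Lagrangian form on $\C^2$ is the K\"ahler form of another complex structure, so that case is covered by \cite{BT}. Our results do not decide (L1) and (L2) for the calibrations $\omega^p/p!$ on $\C^n$ with $1<p<n$, or for functions which are only separately subharmonic.
\end{remark}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

\begin{proposition}\label{algebra}
The special Lagrangian calibration on $\C^n$, $n\ge3$, and the associative, coassociative and Cayley calibrations satisfy (H1) and (H2).
\end{proposition}

\begin{proof}
The groups $SU(n)$, $G_2$ and $Spin(7)$ preserve the calibrations and act transitively on the unit spheres. Averaging $\sigma\sigma^T$ over the group gives (H1). Condition (H2) depends only on the plane spanned by $\sigma$ and on $e$, and it is invariant under the group.

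Consider the special Lagrangian case. We may assume that $\sigma=(e_1,\dots,e_n)$ is the standard basis of $\R^n$. Write $e=x+iy$ with $x,y\in\R^n$. We distinguish two cases.

Suppose first that some unit vector $v\in\R^n$ satisfies $v\cdot x=0$ and $v\cdot y\ne0$. The orthogonal projection of the matrix $ev^T$ onto $\mathfrak{su}(n)$ is
\[
Y=\frac12(xv^T-vx^T)+\frac i2(yv^T+vy^T)-\frac in(y\cdot v)I .
\]
For the real inner product on $\C^n$, we have
\[
\langle Yv,e\rangle=|Y|^2=\frac12+\Big(\frac12-\frac1n\Big)(y\cdot v)^2>\frac12 .
\]
Thus $2|(Y\sigma)^Te|^2\ge2|Y|^4>|Y\sigma|^2$, and $\sigma'=\exp(\varepsilon Y)\sigma$ satisfies (H2) for small $\varepsilon>0$.

Otherwise $x\ne0$ and $y$ is a multiple of $x$. After a rotation, $e=e^{i\theta}e_1$ with $\cos\theta\ne0$. Let $\tau=\dist(2\theta,\pi\mathbb Z)$, and choose $\theta'$ such that $(n-1)|\theta'|=\tau$ and $2\theta+(n-1)\theta'\in\pi\mathbb Z$. Then
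\[
\sigma'=(-e^{2i\theta}e_1,\ e^{i\theta'}e_2,\dots,\ e^{i\theta'}e_n)
\]
spans a special Lagrangian plane. The first column of $\sigma-\sigma'$ is $2\cos\theta\,e$. The squared lengths of the other columns add up to at most
\[
\frac{\tau^2}{n-1}\le\frac{\tau^2}2\le\frac{\pi^2}4\sin^2\frac\tau2<4\cos^2\theta .
\]
Here we used $\tau\le\pi/2$ and $\sin(\tau/2)=\min(|\sin\theta|,|\cos\theta|)$. This proves (H2).

For the exceptional calibrations, we use the following facts from \cite[Chapter IV]{HL82}. The groups $G_2$ and $Spin(7)$ act transitively on the calibrated planes. The stabilizer of such a plane $V$ acts transitively on the pairs formed by a unit vector of $V$ and a unit vector of $V^\perp$. In $\R^8=\C^4$, special Lagrangian planes are Cayley. In $\R^7=\R\oplus\C^3$, every special Lagrangian plane $V\subset\C^3$ is associative, and $V^\perp=\R\oplus iV$ is coassociative.

We may therefore assume that the plane is $\R^4$, $\R^3$ or $\R\oplus i\R^3$, and in the last two cases that $e\in\C^3$. The special Lagrangian case now provides $\sigma'$. For a coassociative plane we apply it after multiplication by $i$, and we keep the basis vector of $\R$ fixed.
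\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.
\bibitem{A} V. Avanissian, Fonctions plurisousharmoniques et fonctions doublement sousharmoniques, \emph{Ann. Sci. \'Ecole Norm. Sup.} 78 (1961).
\bibitem{BT} E. Bedford and B. A. Taylor, A new capacity for plurisubharmonic functions, \emph{Acta Math.} 149 (1982).
\bibitem{C} H. Cartan, Th\'eorie du potentiel newtonien: \'energie, capacit\'e, suites de potentiels, \emph{Bull. Soc. Math. France} 73 (1945).
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).
\bibitem{EW} A. Edigarian and J. Wiegerinck, Graphs that are not complete pluripolar, \emph{Proc. Amer. Math. Soc.} 131 (2003).
\bibitem{F} K. J. Falconer, The Hausdorff dimension of self-affine fractals, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988).
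\bibitem{HL82} F. R. Harvey and H. B. Lawson, Calibrated geometries, \emph{Acta Math.} 148 (1982).
\bibitem{HL09} F. R. Harvey and H. B. Lawson, An introduction to potential theory in calibrated geometry, \emph{Amer. J. Math.} 131 (2009).
\bibitem{HL13} F. R. Harvey and H. B. Lawson, The equivalence of viscosity and distributional subsolutions for convex subequations: a strong Bellman principle, \emph{Bull. Braz. Math. Soc.} 44 (2013).
\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990).
\bibitem{J} B. Josefson, On the equivalence between locally polar and globally polar sets for plurisubharmonic functions on $\C^n$, \emph{Ark. Mat.} 16 (1978).
\bibitem{La} D. A. Labutin, Potential estimates for a class of fully nonlinear elliptic equations, \emph{Duke Math. J.} 111 (2002).
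\bibitem{L57} P. Lelong, Ensembles singuliers impropres des fonctions plurisousharmoniques, \emph{J. Math. Pures Appl.} 36 (1957).
\bibitem{L66} P. Lelong, Fonctions enti\`eres de type exponentiel dans $\C^n$, \emph{Ann. Inst. Fourier} 16 (1966).
\bibitem{LR} T. Lindvall and L. C. G. Rogers, Coupling of multidimensional diffusions by reflection, \emph{Ann. Probab.} 14 (1986).
\bibitem{MPS} A. Maitra, R. Purves and W. Sudderth, Regularity of the optimal reward operator, \emph{Israel J. Math.} 78 (1992).
\bibitem{M} J. M. Marstrand, Some fundamental geometrical properties of plane sets of fractional dimensions, \emph{Proc. London Math. Soc.} 4 (1954).
\bibitem{SA} A. Sadullaev and B. Abdullaev, Potential theory in the class of $m$-subharmonic functions, \emph{Proc. Steklov Inst. Math.} 279 (2012).
\bibitem{Si} D. Singman, Exceptional sets in a product of harmonic spaces, \emph{Math. Ann.} 262 (1983).
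\bibitem{TW} N. S. Trudinger and X.-J. Wang, Hessian measures III, \emph{J. Funct. Anal.} 193 (2002).
\bibitem{Wa} J. B. Walsh, Continuity of envelopes of plurisubharmonic functions, \emph{J. Math. Mech.} 18 (1968).
\bibitem{WK} D. Wan and Q. Kang, Potential theory for quaternionic plurisubharmonic functions, \emph{Michigan Math. J.} 66 (2017).
\bibitem{Wi} K.-O. Widman, On the boundary behavior of solutions to a class of elliptic partial differential equations, \emph{Ark. Mat.} 6 (1967).
\end{thebibliography}
\end{document}
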